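# Stratification filtrations of simple Shimura varieties: a local proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer showed that, on the simple unitary Shimura varieties of Harris and Taylor, the filtration of the nearby cycles by the Newton stratification is the filtration by the kernels of the powers of the monodromy. He also computed its graded pieces. We give a short proof, which starts from the alternating sum computed by Harris and Taylor and uses no cohomology group of the Shimura variety. It also yields the filtrations of the extensions by zero of the Harris–Taylor local systems, and the cohomology sheaves of all these perverse sheaves.

## Introduction

Let $l\neq p$ be primes. Let $\Psi$ be the $\overline{\mathbb Q}_l$-perverse sheaf of nearby cycles, at a place above $p$, of one of the simple Shimura varieties of [HT]. In [Bo14] Boyer filters $\Psi$ by means of the Newton strata. His main result (Proposition 3.4.3 and the discussion after it) gives the graded pieces of this filtration. It also identifies the filtration and its dual with those by the kernels and the images of the powers of the monodromy $N$. This is Theorem 3.2.2 below. The existing proofs have three stages.

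- The constituents of $\Psi$, and of the extensions by zero of the Harris–Taylor local systems, are found in [Bo09] with the help of the trace formula.
- One then determines how these constituents are glued. The body of [Bo14] quotes the stalks computed in [Bo09], which depend on the Faltings–Fargues isomorphism or, in [Bo10], on hard Lefschetz. Its appendix uses the cohomology attached to automorphic representations with a Speh component. The simplest treatment we know is [Bo16], which combines an affineness property with derivatives of mirabolic representations.
- The non-vanishing of $N$ is reduced in [Bo09], by base change, to Carayol's theorem for $GL_2$. It also follows from the general theorem of [HZ], proved with perfectoid spaces.

We use none of these results. Beyond the basic geometry of the varieties, our input is Theorem 2.3.1, due to Harris and Taylor, from which the earlier proofs also start. It determines the restriction of $\Psi$ to each stratum only as an alternating sum. No automorphic representation and no global cohomology group appears after that point.

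One observation replaces the first two stages. Remove from the special fibre the support of a vertical Cartier divisor of the integral model. Then the extension by zero of $\Psi$ from what remains is a subobject of $\Psi$ (Lemma 1.1.1). When one component is removed, this is due to Boyer [Bo16], [Bo23]. We remove *all* the components that do not contain a given piece of a Newton stratum. The extension by zero of the Harris–Taylor local system on that piece then embeds in $\Psi$. Frobenius reciprocity gives its constituents, and the embedding shows how those of $\Psi$ are glued. The surrounding induction, which uses positivity and duality, is modelled on one in [Bo09].

For the third stage we write a uniformizer as the product of the coordinates of the Drinfeld level structure, and take Kummer classes (Lemma 1.2.1). Cup product with the class of a uniformizer is used as in [RZ].

Section 1 contains these two general lemmas, §2 the setting, and §3 the proof. A reader who grants the first stage, as [Bo14] and [Bo16] do, needs only the short Lemmas 1.1.1, 3.1.1 and 3.2.1 to obtain the graded pieces. The appendix recovers the cohomology sheaves computed in [Bo09]. The theorem concerns $\overline{\mathbb Q}_l$-coefficients, and we do not return to the integral constructions of [Bo14, §§1–2].

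## 1. Nearby cycles and vertical divisors

Throughout, $K/\mathbb Q_p$ is a finite extension with ring of integers $\mathcal O$, uniformizer $\varpi$, residue field $\mathbb F_q$, Weil group $W_K$ and inertia group $I_K$. We fix a geometric Frobenius $\mathrm{Fr}\in W_K$ and a square root of $q$ in $\overline{\mathbb Q}_l$. Functors on sheaves are derived.

### 1.1. Extension by zero

Let $\mathcal X$ be a separated $\mathcal O$-scheme of finite type, with smooth generic fibre of dimension $d-1$ and geometric special fibre $X$. The complex
$$\Psi=R\Psi(\overline{\mathbb Q}_l)[d-1](\tfrac{d-1}2)$$
is perverse and self-dual [Il, §4]. It carries the nilpotent operator $N:\Psi\to\Psi(-1)$.

In §§1.1–1.2 we ignore Tate twists. We also pass to a finite extension of the maximal unramified extension of $K$ whose inertia group $I$ acts unipotently on $\Psi$. Let $i$ and $j$ be the inclusions of the special and generic fibres, and put $C=i^*j_*\overline{\mathbb Q}_l[d-1]=R\Gamma(I,\Psi)$. A generator $T$ of the $\mathbb Z_l$-quotient of $I$ gives a triangle
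$$C\longrightarrow\Psi\xrightarrow{\,T-1\,}\Psi\longrightarrow C[1].\tag{1}$$
Thus ${}^pH^0C=\operatorname{Ker}N$ and ${}^pH^1C=\operatorname{Coker}N$.

**1.1.1. Lemma.** *Let $\mathcal Y\subset\mathcal X$ be a closed subscheme which is locally defined by one equation and does not meet the generic fibre. Let $u:X\setminus Y\to X$ be the inclusion of its complement. For perverse subsheaves $A'\subset A\subset\Psi$, the kernel of $u_!u^*(A/A')\to A/A'$ is a subquotient of $A'$. In particular $u_!u^*A\to A$ is injective.*

*Proof.* Give $\mathcal X$ the perverse $t$-structure that induces the usual one on $X$. Then $F=j_*\overline{\mathbb Q}_l[d]$ lies in ${}^pD^{\ge0}$. Gabber's affine Lefschetz theorem [PS] says that $f_*$ is right $t$-exact for an affine morphism $f$ of $\mathcal O$-schemes of finite type. Dually, $f_!$ is left $t$-exact.

Applied to $\mathcal X\setminus\mathcal Y\to\mathcal X$, this gives $F|_Y\in{}^pD^{\ge-1}$, that is, $C|_Y\in{}^pD^{\ge0}$. By (1), the nilpotent operator $T-1$ is injective on ${}^pH^{-1}(\Psi|_Y)$, so this object is zero. It is the kernel of $u_!u^*\Psi\to\Psi$.

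As $u$ is affine, $u_!u^*$ is exact on perverse sheaves. Hence $u_!u^*A\to A$ is injective, and the snake lemma embeds the kernel in the statement into $A'/u_!u^*A'$. ∎

### 1.2. Kummer classes

**1.2.1. Lemma.** *Let $(\mathcal Y_a,u_a)$ be a finite family as in Lemma 1.1.1. Suppose that, locally along $X$, the $\mathcal Y_a$ have equations $f_a$ with $\prod_a f_a=\varpi$. Then*
$$\bigcap_a u_{a!}u_a^*\operatorname{Ker}N\ \subset\ \operatorname{Im}N.$$

*Proof.* The question is local. A unit $f$ on the generic fibre has a Kummer class $\overline{\mathbb Q}_l\to\overline{\mathbb Q}_l[1]$. It induces $C\to C[1]$, hence a map $c(f):\operatorname{Ker}N\to\operatorname{Coker}N$, and $c(ff')=c(f)+c(f')$.

The class of $\varpi$ generates $H^1(I,\overline{\mathbb Q}_l)$. Up to a non-zero scalar, cup product with it is therefore the composite $C\to\Psi\to C[1]$ of the outer maps of (1). So the kernel of $c(\varpi)$ is $\operatorname{Ker}N\cap\operatorname{Im}N$.

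The class of $f_a$ extends to $\mathcal X\setminus\mathcal Y_a$. Over $X\setminus Y_a$, cup product with it is thus a natural transformation defined on all complexes. Naturality for ${}^p\tau_{\le0}C\to C$ shows that $c(f_a)$ factors there through ${}^pH^1({}^p\tau_{\le0}C)=0$. By adjunction, $c(f_a)$ kills $u_{a!}u_a^*\operatorname{Ker}N$. Hence $c(\varpi)=\sum_a c(f_a)$ kills the intersection. ∎

### 1.3. Stratification filtrations

Let $X=X^{\ge1}\supset X^{\ge2}\supset\cdots$ be closed subsets, and let $j_r$ be the inclusion of $X\setminus X^{\ge r+1}$. Following [Bo14, §2.2], put for a perverse sheaf $A$
$$\operatorname{Fil}^r_!A=\operatorname{Im}({}^pj_{r!}j_r^*A\to A),\qquad \operatorname{Fil}^{-r}_*A=\operatorname{Ker}(A\to{}^pj_{r*}j_r^*A),$$
and $\operatorname{gr}^r_!=\operatorname{Fil}^r_!/\operatorname{Fil}^{r-1}_!$. The first is the smallest subobject with quotient supported on $X^{\ge r+1}$. The second is the largest subobject supported on $X^{\ge r+1}$. Verdier duality exchanges the two filtrations.

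## 2. Perverse sheaves on the simple Shimura varieties

### 2.1. Representations of $GL_n(K)$

Write $\Pi\{c\}=\Pi\otimes|\det|^c$, and $\times$ for normalized parabolic induction. Fix an irreducible cuspidal representation $\pi$ of $GL_g(K)$. After an unramified twist we may assume that its central character has finite order. For representations $\Pi_1$ of $GL_{t_1g}(K)$ and $\Pi_2$ of $GL_{t_2g}(K)$, put
$$\Pi_1\vec\times\Pi_2=\Pi_1\{-t_2/2\}\times\Pi_2\{t_1/2\}.$$

By [Ze, §2], the constituents of the $t$-fold product $\pi\vec\times\cdots\vec\times\pi$ are pairwise distinct. They are indexed by the words $\omega$ of length $t-1$ in two letters $\alpha,\beta$, and there are exact sequences
$$0\to\langle\omega\beta\omega'\rangle\to\langle\omega\rangle\vec\times\langle\omega'\rangle\to\langle\omega\alpha\omega'\rangle\to0.\tag{2}$$
Put $\mathrm{St}_t=\langle\alpha^{t-1}\rangle$, $\mathrm{Speh}_t=\langle\beta^{t-1}\rangle$ and $LT(t,r)=\langle\alpha^{t-1-r}\beta^r\rangle$. A factor $\mathrm{St}_0$ or $\mathrm{Speh}_0$ is to be omitted. Let $\mu:\mathrm{St}_t\vec\times\mathrm{St}_k\to\mathrm{St}_{t+k}$ be the surjection in (2).

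**2.1.1. Lemma.** *Let $\sigma$ be an admissible representation of $GL_{kg}(K)$, let $E$ be a finite-dimensional vector space, and let $c\in\frac12\mathbb Z$. A morphism $\mathrm{St}_t\{c\}\vec\times\sigma\to E\otimes\mathrm{St}_{t+k}$ is zero if $c\ne0$. If $c=0$, it equals $(1\otimes\mu)\circ(1\vec\times\theta)$ for a unique morphism $\theta:\sigma\to E\otimes\mathrm{St}_k$.*

*Proof.* The normalized Jacquet module of $\mathrm{St}_{t+k}$ for the opposite parabolic is $\mathrm{St}_t\{-k/2\}\otimes\mathrm{St}_k\{t/2\}$ [Ze, 9.5]. Apply Frobenius reciprocity to the contragredients, then Schur's lemma. ∎

The next lemma is used only for the monodromy; compare [Bo16, §4]. View $\pi\vec\times\pi$ as a space of sections over the Grassmannian of $g$-planes in $K^{2g}$. For a subspace $V\subset K^n$, let $V_m$ be the image of $V\cap\mathcal O^n$ in $(\mathcal O/\varpi^m)^n$. Let $K_m$ be the principal congruence subgroup of level $m$. A vector is *primitive* if it is non-zero modulo $\varpi$.

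**2.1.2. Lemma.** *Let $v\in\mathrm{St}_2$. For $m$ large and every primitive $a\in(\mathcal O/\varpi^m)^{2g}$, there is a $K_m$-invariant $f\in\mu^{-1}(v)$ which vanishes at every $V$ with $a\in V_m$.*

*Proof.* Let $b\in\mathcal O^{2g}$ be primitive. Its stabilizer is a mirabolic group. The sections over the closed orbit $\{V\ni b\}$ form an irreducible representation of this group, because their only non-zero derivative is irreducible [BZ, 3.5, 4.4, 4.13(a),(b)].

The kernel of $\mu$ is non-zero and $GL_{2g}(K)$-stable. Its restriction to the closed orbit is therefore non-zero, hence surjective. So $v$ has a lift $f_b$ vanishing on that orbit. If $f_b$ is $K_n$-invariant, it serves for all $m\ge n$ and all $a\equiv b \bmod\varpi^n$. We conclude by compactness of the set of primitive vectors. ∎

### 2.2. Simple unitary Shimura varieties

From now on $\mathcal X$ runs through the tower of integral models of [HT, III.4]. These are flat over $\mathcal O$, with smooth generic fibre of dimension $d-1$. The tower has an action of the finite adelic points of a unitary similitude group, of which $GL_d(K)$ is a direct factor. Each $\mathcal X$ carries a one-dimensional Barsotti–Tate $\mathcal O$-module $\mathcal G$ of height $d$, with a Drinfeld level structure
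$$\iota:(\mathcal O/\varpi^m)^d\to\mathcal G[\varpi^m].$$
We may assume $m\ge1$.

The Newton stratum $j^{=h}:X^{=h}\to X$ is the locus where the connected part of $\mathcal G$ has height $h$. With its reduced structure it is smooth of dimension $d-h$. It is the disjoint union of the open and closed subsets
$$X_M^\circ=\{\operatorname{Ker}\iota=M\},$$
where $M$ runs through the free direct summands of rank $h$. At each level, an extension by zero from $X^{=h}$ is thus a direct sum indexed by these $M$. We call its terms the *$M$-summands*.

**2.2.1. Lemma.** *For $a\ne0$, the subscheme $\mathcal Y_a=\{\iota(a)=0\}$ satisfies the hypothesis of Lemma 1.1.1. The family of the $\mathcal Y_a$ with $a$ primitive satisfies that of Lemma 1.2.1.*

*Proof.* Since $\mathcal G$ has dimension one, its zero section is locally defined by one equation. On the generic fibre $\iota$ is injective. This proves the first claim.

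Now work in the completed local ring at a closed point of $X_M^\circ$. The $f_a$ with $a\notin M$ are units. For $a\in M$, take $f_a$ to be the coordinate of $\iota(a)$ in the formal group. Drinfeld's condition says that $\prod_{a\in M}(Z-f_a)$ is a unit times $[\varpi^m](Z)$. Comparing linear terms shows that $\prod_{a\ne0}f_a$ is a unit times $\varpi^m$. Divide by the same identity at level $m-1$, and absorb the unit in one of the $f_a$. ∎

A *Hecke sheaf* is an equivariant system of perverse Weil sheaves on the tower $(X)$, each level being the invariants in the direct image of any higher level [Bo09, §§1.3 and 7]. Hecke sheaves form an abelian category, and all operations are performed level by level. The class $[A]$ records the multiplicities of the simple subquotients of $A$, each of which is finite.

A subspace $V\subset K^d$ of dimension $h$ defines a tower $X_V^\circ=(X^\circ_{V_m})$, stable under the parabolic subgroup $P_V$. Hecke sheaves on $X^{=h}$ are induced from equivariant sheaves on $X_V^\circ$. On this tower and its closure the unipotent radical of $P_V$ acts trivially, and the Levi factor $GL(V)$ acts through powers of Frobenius [HT, III.4, IV.1].

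Precisely, multiply $\gamma\in GL(V)$ by $\mathrm{Fr}^{\operatorname{val}\det\gamma}$ and by the appropriate element of the central similitude factor. The result acts trivially on the étale topos. We always let $GL(V)$ act in this way. The stalk of a Hecke sheaf at a point of $X_V^\circ$, taken in the limit over the levels, is then a smooth representation of $GL(V)$. A Tate twist $(c)$ twists it by $\{c\}$.

### 2.3. Harris–Taylor local systems

Let $D_h$ be the central division algebra over $K$ of invariant $1/h$, and put
$$\Delta_h=\{(\gamma,\delta,w)\in GL_h(K)\times D_h^\times\times W_K:\ \operatorname{val}\operatorname{Nrd}\delta=\operatorname{val}\det\gamma-\deg w\}.$$
The Igusa varieties of the second kind attach to an admissible representation $E$ of $\Delta_h$ an equivariant local system $\mathcal F(E)$ on $X_V^\circ$ with stalk $E$. The unipotent radical of $P_V$ acts trivially on it. Let $\mathcal H(E)$ be the Hecke sheaf on $X^{=h}$ induced from $\mathcal F(E)[d-h](\frac{d-h}2)$. The functor $\mathcal H$ is exact and faithful.

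Let $\pi[t]_D$ be the Jacquet–Langlands transfer of $\mathrm{St}_t^\vee$, and $L(\pi)$ the Langlands parameter of $\pi^\vee$. Both have finite image. We quote the following with the normalizations of [Bo09].

**2.3.1. Theorem** (Harris–Taylor [HT, §IV.2 and Theorem VII.1.5]). *Let $\Theta_h^n$ be the cohomology in degree $n+h-1$ of the Lubin–Tate tower of height $h$, twisted by $(\frac{h-1}2)$. It is an admissible representation of $\Delta_h$, and ${}^pH^n(\Psi|_{X^{=h}})\simeq\mathcal H(\Theta_h^n)$. For $h=tg$, as virtual representations of $GL_h(K)\times W_K$,*
$$\sum_n(-1)^n\big[\operatorname{Hom}_{\mathcal O_{D_h}^\times}(\pi[t]_D,\Theta^n_h)\big]=\sum_{r=0}^{t-1}(-1)^r\big[LT(t,r)\otimes L(\pi)(\tfrac{1-t}2+r)\big].$$

**Notation.** Put $s=\lfloor d/g\rfloor$ and $\mathcal F_t=\mathcal F(\pi[t]_D)$. For $1\le t\le s$ and a representation $\Pi$ of $GL_{tg}(K)$ of finite length, put
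$$HT(\Pi)=\mathcal H(\Pi\otimes\pi[t]_D),\qquad J(\Pi)=j^{=tg}_!HT(\Pi),\qquad P(\Pi)=j^{=tg}_{!*}HT(\Pi).$$
The inclusion $j^{=tg}$ is affine by Lemma 2.2.1, so $J(\Pi)$ is perverse. Its quotient $P(\Pi)$ is pure of weight $0$, and the kernel has weights $\le-1$ [BBD, §5].

Replacing $\mathcal F_t$ by an equivariant local subsystem $\mathcal L$ defines a subobject $P_{\mathcal L}(\Pi)\subset P(\Pi)$. If $\Pi$ is irreducible, every Hecke subsheaf of $P(\Pi)$ has this form, by purity and Schur's lemma for $GL(V)$.

The sheaf $\Psi$ is mixed [GH, §10]. For a mixed Hecke sheaf $A$ with weight filtration $W$, let $\operatorname{gr}_{i,w}A$ be the direct summand of $\operatorname{gr}^W_wA$ whose constituents have support of dimension $d-ig$. Here $i\in\frac1g\mathbb Z$. We call these the *pieces* of $A$. The functors $\operatorname{gr}_{i,w}$ are exact [BBD, 5.3.5, 5.3.8].

We now remove the Galois coefficient. Let $W_K$ act on $\Psi$ by the Weil–Deligne action, so that $I_K$ acts at each level through a finite quotient. Write $L(\pi)|_{I_K}=\bigoplus_{b\in\mathbb Z/e}L_b$, where the $L_b$ are distinct irreducible representations and $e$ is the number of unramified characters fixing $\pi$. Let $\Psi_\pi$ be the sum of the $L_b$-isotypic parts of $\Psi$. Then $\Psi$ is the direct sum of the $\Psi_\pi$ over the inertial classes of $\pi$. Put
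$$\Phi=\Phi_\pi=\operatorname{Hom}_{I_K}(L(\pi),\Psi).$$
This is a Hecke sheaf. Geometrically it is an $N$-stable direct summand of a sum of copies of $\Psi$, so Lemmas 1.1.1 and 1.2.1 hold for it.

Verdier duality sends $\Phi_\pi$ to $\Phi_{\pi^\vee}$ and $N$ to $-N$. It sends $P(\Pi)$ to the sheaf $P(\Pi^\vee)$ formed with $\pi^\vee$. No modulus character appears, because $GL(V)$ acts on the twist $(\frac{d-h}2)$ through its square root, as in normalized induction.

**2.3.2. Lemma.** *We have*
$$[\Phi]=\sum_{t=1}^s\sum_{r=0}^{t-1}(-1)^r\big[J(LT(t,r))(\tfrac{1-t}2+r)\big],\tag{3}$$
*and, for $1\le t\le s$,*
$$\operatorname{gr}_{t,t-1}\Phi\simeq P(\mathrm{St}_t)(\tfrac{1-t}2),\qquad \operatorname{gr}_{t,1-t}\Phi\simeq P(\mathrm{St}_t)(\tfrac{t-1}2).\tag{4}$$

*Proof.* We have ${}^pH^n(\Phi|_{X^{=h}})=\mathcal H(E^n)$, where $E^n=\operatorname{Hom}_{I_K}(L(\pi),\Theta_h^n)$ is a representation of $\Delta_h/I_K\simeq GL_h(K)\times D_h^\times$. The alternating sum of the $E^n$ is zero if $g\nmid h$, and for $h=tg$ it is
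$$\sum_r(-1)^r\big[LT(t,r)\otimes\pi[t]_D(\tfrac{1-t}2+r)\big].\tag{5}$$
Indeed, this can be checked after applying the functors $\operatorname{Hom}_{\mathcal O_{D_h}^\times}(\tau,-)$, for $\tau$ irreducible. It then follows from Theorem 2.3.1, since $\operatorname{End}_{I_K}L(\pi)$ and $\operatorname{End}_{\mathcal O^\times_{D_h}}\pi[t]_D$ are both the sum of the unramified characters fixing $\pi$, and these also fix $LT(t,r)$. Summing over the strata gives (3).

By (3), the piece $\operatorname{gr}_{t,t-1}\Phi$ is an intermediate extension from $X^{=tg}$, and outside $X^{\ge tg+1}$ it equals $\Phi/W_{t-2}\Phi$. Restriction to a stratum does not increase weights. So, for $h=tg$, the weight $t-1$ part of $\mathcal H(E^n)$ is zero for $n\ne0$, and is the restriction of this piece for $n=0$. By (5), $E^0$ then has exactly one constituent of that weight, the term $r=0$. This gives the first isomorphism in (4). The second is dual to the first for $\pi^\vee$. ∎

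**2.3.3. Definition.** The *Harris–Taylor perverse sheaf* $\mathcal P(t,\pi)$ is defined by $\operatorname{gr}_{t,t-1}\Psi_\pi=\mathcal P(t,\pi)(\frac{1-t}2)$.

*Remark.* A $W_K$-equivariant subquotient of $\Psi_\pi$ has the form $A=\bigoplus_b A_b\otimes L_b$, and $\operatorname{Hom}_{I_K}(L(\pi),A)=\bigoplus_b A_b$. The functor $\operatorname{Hom}_{I_K}(L(\pi),-)$ is therefore exact and faithful on such objects. It commutes with $N$ and with all our filtrations.

Moreover $A$ is one of the $e$ Frobenius-conjugate summands $\bigoplus_b A_{b+n}\otimes L_b$ of $\operatorname{Hom}_{I_K}(L(\pi),A)\otimes L(\pi)$. By (4), $\mathcal P(t,\pi)$ is thus one of $e$ such summands of $P(\mathrm{St}_t)\otimes L(\pi)$. In [Bo14] these summands are not distinguished, and their sum is written $e\,\mathcal P(t,\pi)$.

## 3. Stratification filtrations on the simple Shimura varieties

### 3.1. Extensions by zero of the Harris–Taylor local systems

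**3.1.1. Lemma.** *Let $A'\subset A\subset\Phi$ be such that $B=A/A'$ is supported on $X^{\ge h}$. On each $M$-summand, the kernel of $j_!^{=h}j^{=h,*}B\to B$ is a subquotient of $A'$.*

*Proof.* Apply Lemma 1.1.1 to $\mathcal Y=\sum_{a\notin M}\mathcal Y_a$. Its complement in $X$ is $\{\operatorname{Ker}\iota\subset M\}$, which meets $X^{\ge h}$ exactly in $X_M^\circ$. So $u_!u^*B$ is the $M$-summand. ∎

**3.1.2. Proposition.** *For $1\le t\le s$, the weight-graded parts of $J(\Pi)$ are*
$$\operatorname{gr}^W_{-k}J(\Pi)\simeq P(\Pi\vec\times\mathrm{St}_k)(\tfrac k2),\qquad 0\le k\le s-t,\tag{6}$$
*and the others are zero. Moreover*
$$[\Phi]=\sum_{1\le u\le i\le s}\big[P(\mathrm{St}_i)(\tfrac{1+i-2u}2)\big].\tag{7}$$

*Proof.* Substituting (6) in (3) gives (7). Indeed, the terms supported on $X^{\ge ig}$ with $t-r=u$ all have the twist $\frac{1+i-2u}2$, and by (2) the sum
$$\sum_{r=0}^{i-u}(-1)^r\,[LT(u+r,r)\vec\times\mathrm{St}_{i-u-r}]$$
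telescopes to $[\mathrm{St}_i]$.

We prove (6) by descending induction on $t$, for $\pi$ and $\pi^\vee$ together. Along the way we construct a morphism
$$\phi_t:J(\mathrm{St}_t)(\tfrac{t-1}2)\longrightarrow\Phi$$
and show that it is surjective on $\operatorname{gr}_{i,1-i}$ for all $i\ge t$. Assume that this has been done for all $t'>t$.

*Step 1: the embedding.* For $t'\le t$, a term of (3) and the value that (6) predicts for it differ only in weights $\le t-2$. Hence (7) holds in weights $\ge t-1$. By duality it holds in weights $\le1-t$.

It follows that $W_{1-t}\Phi$ is supported on $X^{\ge tg}$. By (4), its restriction to $X^{=tg}$ is $HT(\mathrm{St}_t)(\frac{t-1}2)$. Let $\phi_t$ be the adjunction morphism. By Lemma 3.1.1, *$\phi_t$ is injective on every $M$-summand.*

*Step 2: reciprocity.* Fix $V$ of dimension $tg$. Let $\mathcal J$ be the extension by zero of $\mathcal F_t[d-tg](\frac{d-tg}2)$ to the closure of $X_V^\circ$. Then $J(\Pi)$ is induced from $\mathcal J\otimes\Pi$, on which $GL(V)$ acts through $\Pi\{\frac{d-tg}2\}$.

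Let $R=\operatorname{gr}_{i,w}\mathcal J$ be a non-zero piece with $w<0$, so that $k=i-t>0$. At each level, $R\otimes\mathrm{St}_t(\frac{t-1}2)$ embeds in $\operatorname{gr}_{i,w+1-t}\Phi$. By Step 1, $i$ is then an integer $\le s$, and this piece of $\Phi$ has class $[P(\mathrm{St}_i)(\frac{t-1-w}2)]$.

So $R$ is the intermediate extension of a local system on $X^{=ig}$. It is determined by its restriction to $X^\circ_{V'}$, for one $V'\supset V$ of dimension $ig$. The unipotent radical of $P_{V'}$ acts trivially on this restriction: the embedding shows this for its integral points, whose conjugates exhaust it.

The stalk $\sigma$ of $R$ at a point $x$ of $X_{V'}^\circ$ is thus an admissible representation of $GL(V'/V)$. On stalks, $\operatorname{gr}_{i,w+1-t}\phi_t$ is a $GL(V')$-morphism. Its source is the unnormalized parabolic induction of $\mathrm{St}_t\{\frac{t-1}2+\frac{d-tg}2\}\otimes\sigma$. Its target has finite length, with all constituents $\mathrm{St}_i\{\frac{t-1-w}2+\frac{d-ig}2\}$. After a common twist it reads
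$$f:\mathrm{St}_t\{\tfrac{w+k}2\}\vec\times\sigma'\longrightarrow S,$$
where $\sigma'$ is a twist of $\sigma$ and all constituents of $S$ are $\mathrm{St}_i$. By the injectivity on $M$-summands, $f$ is non-zero on the induction of every non-zero subrepresentation of $\sigma'$.

Take $x$ with $\sigma\ne0$. The image of $f$ has a quotient $\mathrm{St}_i$, so Lemma 2.1.1 gives $w=-k$. The piece of $\Phi$ in question is therefore $\operatorname{gr}_{i,1-i}\Phi$, and (4) gives $S=\mathcal F_{i,x}\otimes\mathrm{St}_i$ for every $x$.

By Lemma 2.1.1 again, $f$ comes from a unique $\theta:\sigma'\to\mathcal F_{i,x}\otimes\mathrm{St}_k$. It is injective, since $f$ kills the induction of its kernel. By uniqueness, $\theta$ commutes with the monodromy of the local systems and with the operators centralizing $GL(V')$. So it is an equivariant morphism of local systems. Its image is $\mathcal L_k\otimes\mathrm{St}_k$ for some equivariant $\mathcal L_k\subset\mathcal F_{t+k}$.

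Put $\mathcal L_k=0$ if $\operatorname{gr}^W_{-k}\mathcal J=0$. Tensoring with $\Pi$ and inducing, we obtain
$$\operatorname{gr}^W_{-k}J(\Pi)\simeq P_{\mathcal L_k}(\Pi\vec\times\mathrm{St}_k)(\tfrac k2),\qquad 1\le k\le s-t,$$
and there are no other negative weights. For $\Pi=\mathrm{St}_t$, the map that $\phi_t$ induces on this part is given by $\mu$ and the inclusion of $\mathcal L_k$. It remains to show that $\mathcal L_k=\mathcal F_{t+k}$. There is nothing to prove if $t=s$.

*Step 3: the case $k=1$.* Only two terms of (3) contribute to $\operatorname{gr}_{t+1,t-2}\Phi$. Up to the twist $(1-\frac t2)$ they give
$$[P_{\mathcal L_1}(\mathrm{St}_t\vec\times\pi)]-[P(LT(t+1,1))].$$
The multiplicity of $LT(t+1,1)$ in a stalk on $X^{=(t+1)g}$ is therefore $\operatorname{rk}\mathcal L_1-\operatorname{rk}\mathcal F_{t+1}$. It cannot be negative, so $\mathcal L_1=\mathcal F_{t+1}$.

*Step 4: the other $k$.* By Step 3, the subobject $\operatorname{Im}\phi_t\cap W_{-t}\Phi$ agrees with $W_{-t}\Phi$ on $X^{=(t+1)g}$. By adjunction it contains $\operatorname{Im}\phi_{t+1}$. The induction hypothesis now shows that $\phi_t$ is surjective on $\operatorname{gr}_{i,1-i}$ for all $i>t$. Hence $\mathcal L_k=\mathcal F_{t+k}$ for all $k$. ∎

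**3.1.3. Corollary** ([Bo14, 3.3.4, 3.3.5]). *For $0\le k\le s-t$, the subobject $W_{-k}J(\Pi)$ is the largest one supported on $X^{\ge(t+k)g}$. The adjunction morphism*
$$J(\Pi\vec\times\mathrm{St}_k)(\tfrac k2)\longrightarrow W_{-k}J(\Pi)$$
*is surjective.*

*Proof.* The first claim is immediate from (6). For the second, let $\mathcal J'\subset W_{-k}\mathcal J$ be the image of the adjunction morphism. Its graded parts correspond to local subsystems $\mathcal L'_n\subset\mathcal F_{t+n}$, for $n\ge k$.

Apply $\phi_t$ to the subobject induced from $\mathcal J'\otimes\mathrm{St}_t(\frac{t-1}2)$. The image agrees with $W_{1-t-k}\Phi$ on $X^{=(t+k)g}$, so it contains $\operatorname{Im}\phi_{t+k}$. As in Step 4, $\mathcal L'_n=\mathcal F_{t+n}$ for all $n\ge k$. ∎

### 3.2. The Hecke perverse sheaf of nearby cycles

By (7), the non-zero pieces of $\Phi$ are the
$$P_{i,t}=\operatorname{gr}_{i,\,2t-1-i}\Phi,\qquad 1\le t\le i\le s.$$
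We say that a Hecke subsheaf $A\subset\Phi$ *contains* $P_{i,t}$ if $\operatorname{gr}_{i,2t-1-i}A=P_{i,t}$.

**3.2.1. Lemma.** *We have $P_{i,t}\simeq P(\mathrm{St}_i)(\frac{1+i-2t}2)$. If $i<s$, a Hecke subsheaf of $\Phi$ which contains $P_{i,t}$ also contains $P_{i+1,t}$.*

*Proof.* For $i=t$ the isomorphism is (4). Assume it for $(i,t)$ with $i<s$, put $w=2t-1-i$, and let $A$ contain $P_{i,t}$. Shrink $A$ to the inverse image of $P_{i,t}$ in $W_wA$. Let $A'$ be the kernel of $W_{w-1}A\to\operatorname{gr}_{i+1,w-1}A$.

Then $A/A'$ is supported on $X^{\ge ig}$, and adjunction gives $J(\mathrm{St}_i)(-\frac w2)\to A/A'$. By (6) this induces
$$P(\mathrm{St}_i\vec\times\pi)(\tfrac{1-w}2)\longrightarrow\operatorname{gr}_{i+1,w-1}A\ \subset\ P_{i+1,t}.$$
Since $\operatorname{gr}_{i+1,w-1}A'=0$, Lemma 3.1.1 shows that this map is injective on the part coming from each $M$-summand.

By (7), the stalks of the target on $X^{=(i+1)g}$ involve only $\mathrm{St}_{i+1}$. So the map factors through $P(\mathrm{St}_{i+1})(\frac{1-w}2)$. The kernel of the resulting map is a twist of some $P_{\mathcal L}(\mathrm{St}_{i+1})$, and the injectivity forces $\mathcal L=0$. As $P(\mathrm{St}_{i+1})(\frac{1-w}2)$ and $P_{i+1,t}$ have the same class, we get an isomorphism between them. Thus $A$ contains $P_{i+1,t}$, and the case $A=\Phi$ continues the induction. ∎

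**3.2.2. Theorem** (Boyer [Bo14, §3.4]). *Let $\pi$ be an irreducible cuspidal representation of $GL_g(K)$, and $s=\lfloor d/g\rfloor$.*

*(i) If $g\nmid r$, then $\operatorname{gr}^r_!\Psi_\pi=0$. For $1\le t\le s$, the sheaf $\operatorname{gr}^{tg}_!\Psi_\pi$ is supported on $X^{\ge tg}$, and its restriction to $X^{=tg}$ is that of $\mathcal P(t,\pi)(\frac{1-t}2)$. The adjunction morphism*
$$j_!^{=tg}j^{=tg,*}\mathcal P(t,\pi)(\tfrac{1-t}2)\longrightarrow\operatorname{gr}^{tg}_!\Psi_\pi$$
*is surjective. The weight-graded parts of its target are the $\mathcal P(i,\pi)(\frac{1+i-2t}2)$, for $t\le i\le s$.*

*(ii) For $0\le t\le s$ we have, up to Tate twist,*
$$\operatorname{Fil}^{tg}_!\Psi_\pi=\operatorname{Ker}N^t,\qquad \operatorname{Fil}_*^{-tg}\Psi_\pi=\operatorname{Im}N^t.$$

*Proof.* We treat $\Phi$ first.

*The graded pieces.* We show by induction on $t$ that the pieces of $\operatorname{Fil}_!^{tg}\Phi$ are the $P_{i,t'}$ with $t'\le t$. Assume this for $t-1$. Then $\Phi/\operatorname{Fil}_!^{(t-1)g}\Phi$ is supported on $X^{\ge tg}$, and on $X^{=tg}$ it agrees with $P_{t,t}$. So $\operatorname{gr}_!^r\Phi=0$ for $(t-1)g<r<tg$, and $\operatorname{gr}_!^{tg}\Phi$ is the image of the adjunction morphism
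$$J(\mathrm{St}_t)(\tfrac{1-t}2)\longrightarrow\Phi/\operatorname{Fil}_!^{(t-1)g}\Phi.$$
By (6), this image has pieces only in the positions $(i,2t-1-i)$. On the other hand $\operatorname{Fil}^{tg}_!\Phi$ contains $P_{t,t}$, hence every $P_{i,t}$ by Lemma 3.2.1. This completes the induction, and $\operatorname{Fil}_!^{sg}\Phi=\Phi$.

*Reduction of the monodromy to one map.* The operator $N$ kills $P_{i,1}$, and for $t\ge2$ it induces
$$N_{i,t}:P_{i,t}\to P_{i,t-1}(-1).$$
We claim that these maps are bijective. Granting this, $\operatorname{Ker}N^t$ and $\operatorname{Fil}_!^{tg}\Phi$ have the same pieces. They are then equal, because the map from each to the quotient of $\Phi$ by the other vanishes on all pieces. The statement on images is dual.

The source and target of $N_{i,t}$ have the same class, so surjectivity suffices. Lemma 3.2.1, applied to $\operatorname{Im}N$, shows that if $N_{i,t}$ is bijective then so is $N_{i+1,t}$. Duality exchanges $N_{t,2}$ for $\pi^\vee$ with $N_{t,t}$ for $\pi$. So from $N_{2,2}$ we reach every $N_{t,2}$, then every $N_{t,t}$, then every $N_{i,t}$.

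*The map $N_{2,2}$.* We must show that $\operatorname{Im}N$ contains $P_{2,1}$, and for this we may remove $X^{\ge2g+1}$. The morphism $\phi_1:J(\pi)\to\Phi$ lands in $\operatorname{Ker}N$, since the pieces of its image are the $P_{i,1}$. Fix $V'$ of dimension $2g$. By Step 2 of Proposition 3.1.2, the restriction of $\phi_1$ to $W_{-1}$ is given over $X_{V'}^\circ$, up to shift and twist, by
$$1\otimes\mu:\mathcal F_2\otimes(\pi\vec\times\pi)\longrightarrow\mathcal F_2\otimes\mathrm{St}_2 .$$
Here the $M$-summand corresponds to the sections supported on $\{V:V_m=M\}$.

Choose $0\ne v\in\mathrm{St}_2$ and a level $m$ as in Lemma 2.1.2. Let $a\in(\mathcal O/\varpi^m)^d$ be primitive. If $a\notin M$, then $X_M^\circ$ does not meet $\mathcal Y_a$, so $\phi_1$ sends the $M$-summand into $u_{a!}u_a^*\operatorname{Ker}N$. The sum of the images of these summands contains $\mathcal F_2\otimes v$. This is Lemma 2.1.2 when $a\in V'_m$, and is obvious otherwise.

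Lemma 1.2.1 now gives $\mathcal F_2\otimes v\subset\operatorname{Im}N$. Since $\operatorname{Im}N$ is a Hecke subsheaf and $\mathrm{St}_2$ is irreducible, it contains $P_{2,1}$.

*Return to $\Psi_\pi$.* By the remark after Definition 2.3.3, the statements on supports, surjectivity and $N$ pass from $\Phi$ to $\Psi_\pi$. Finally, $N^{i-t}$ identifies $\operatorname{gr}_{i,2t-1-i}\Psi_\pi$ with $(\operatorname{gr}_{i,i-1}\Psi_\pi)(i-t)=\mathcal P(i,\pi)(\frac{1+i-2t}2)$. ∎

*Remark.* On $\operatorname{gr}^{tg}_!\Psi_\pi$ the supports decrease with the weights. So $\operatorname{Fil}^\bullet_*$ is the weight filtration there, up to numbering. This gives the bigraded pieces of [Bo14, 3.4.4]. The bijectivity of the $N_{i,t}$ also shows that the monodromy filtration of $\Psi$ is its weight filtration.

## Appendix A. Return to the cohomology sheaves of [Bo09]

The stalks that [Bo14] uses as input in its §3 now follow without a spectral sequence. The argument amounts to a resolution by extensions by zero, as in [Bo23].

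### A.1. Quotients of the extensions by zero

Let $\omega$ be a word of length $t-1$. Write $J(\omega)$ for $J(\langle\omega\rangle)$, and likewise for $HT$ and $P$. Call $Y$ *of type $\omega$* if it is a quotient of $J(\omega)$ with class $\sum_{k=0}^{s-t}[P(\omega\alpha^k)(\frac k2)]$.

**A.1.1. Lemma.** *For $t<s$ there is an exact sequence*
$$0\to Y_\beta(\tfrac12)\to W_{-1}J(\omega)\to Y_\alpha(\tfrac12)\to0,$$
*with $Y_\alpha$ of type $\omega\alpha$ and $Y_\beta$ of type $\omega\beta$. For $t\le s$, a sheaf $Y$ of type $\omega$ restricts to $HT(\omega\beta^r)(\frac r2)[r]$ on $X^{=(t+r)g}$, and to zero on the other strata.*

*Proof.* By Corollary 3.1.3 and (2), there is such a sequence in which $Y_\alpha$ is a quotient of $J(\omega\alpha)$ and $Y_\beta$ is a quotient of $J(\omega\beta)$. By (6), the words occurring in $W_{-1}J(\omega)$ are the $\omega\alpha^k$ and the $\omega\beta\alpha^{k-1}$, for $k\ge1$. Those occurring in $J(\omega\alpha)$ have $t$-th letter $\alpha$, and those occurring in $J(\omega\beta)$ have $t$-th letter $\beta$. This gives the types.

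The same comparison shows that $Y=J(\omega)/Y_\beta(\frac12)$. Hence $Y$ and $Y_\beta(\frac12)[1]$ have the same restriction to $X^{\ge tg+1}$. We conclude by descending induction on $t$, starting from $Y=J(\omega)$ for $t=s$. ∎

### A.2. Cohomology sheaves

**A.2.1. Theorem** (Boyer [Bo09]; see [Bo14, 3.3.6]).

*(i) The non-zero perverse cohomology sheaves of the restrictions of $\Phi$ to the strata are*
$${}^pH^{-r}(\Phi|_{X^{=ig}})\simeq HT(LT(i,r))(\tfrac{1-i}2+r),\qquad 0\le r<i\le s.$$

*(ii) Let $\Pi$ be a representation of $GL_{tg}(K)$ of finite length. The restriction of $P(\Pi)$ to $X^{=(t+r)g}$ is concentrated in perverse degree $-r$, where it has class $[HT(\Pi\vec\times\mathrm{Speh}_r)(\frac r2)]$. Its restriction to the other strata is zero.*

*Proof.* (i) The sheaf $\operatorname{gr}_!^{tg}\Phi(\frac{t-1}2)$ is of type $\alpha^{t-1}$. By Lemma A.1.1, $\operatorname{gr}_!^{tg}\Phi$ contributes exactly the term $r=i-t$ on $X^{=ig}$, and nothing on the strata of height not divisible by $g$. These terms have different weights, so all connecting maps vanish.

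(ii) On $X^{\ge tg+1}$, the complexes $P(\omega)$ and $W_{-1}J(\omega)[1]$ agree. So Lemma A.1.1 gives the vanishing statements for $\Pi=\langle\omega\rangle$. They concern only the intermediate extension of $\mathcal F_t$, and therefore hold for every $\Pi$.

By (2), $\sum_r(-1)^r[\mathrm{Speh}_r\vec\times\mathrm{St}_{n-r}]=0$ for $n\ge1$. Hence (6) inverts to
$$[P(\Pi)]=\sum_{r=0}^{s-t}(-1)^r\big[J(\Pi\vec\times\mathrm{Speh}_r)(\tfrac r2)\big].$$
Restricting this identity to a stratum gives the class. ∎
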